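\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,url}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill $\square$ \bigskip}
\newcommand{\smallqed}{{\tiny ($\Box$)}}
\newcommand{\ggd}{\gamma_g}

\begin{document}

\title{Rall's $1/2$-conjecture on the domination game is false}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to a conjecture of Rall, the game domination number $\gamma_g(G)$ of an $n$-vertex graph $G$ with a Hamiltonian path is at most $\lceil n/2\rceil$. We disprove this conjecture, and show that it fails by a linear term even for Hamiltonian graphs of bounded degree. For every $n>1290$ we construct a Hamiltonian graph $G$ of order $n$ and maximum degree $26$ with $\gamma_g(G)\ge \left(\frac12+\frac1{1290}\right)n-646$. We also give a traceable counterexample on $1290$ vertices, and arbitrarily large ones of bounded diameter. The proof is an explicit strategy for Staller and uses no computer calculations.
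\end{abstract}

\noindent
{\bf AMS Subj.\ Class.\ (2020)}: 05C57, 05C69, 05C45

\section{Introduction}
\label{sec:intro}

The domination game was introduced by Bre\v sar, Klav\v zar, and Rall~\cite{bresar-2010}, and its first decade is surveyed in the book~\cite{book-2021}. Much of the theory has grown out of one question: how large can the game domination number $\ggd(G)$ be in terms of the order $n(G)$? Kinnersley, West, and Zamani~\cite{kinnersley-2013} conjectured the bound $\frac35 n(G)$ for graphs without isolated vertices. Henning and Kinnersley~\cite{henning-2016} proved it for minimum degree at least $2$, and Versteegen~\cite{versteegen-2024} proved it in full.

Paths and cycles satisfy the stronger inequality $\ggd(G)\le\lceil n(G)/2\rceil$, with equality unless $n(G)\equiv 3 \pmod 4$, see~\cite{kosmrlj-2017}. Rall proposed that this inequality survives the addition of arbitrary edges to a path. Recall that a graph is \emph{traceable} if it has a Hamiltonian path.

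\begin{conjecture}[Rall]
\label{conj:Rall}
Every traceable graph $G$ satisfies $\ggd(G)\le\left\lceil \frac12 n(G)\right\rceil$.
\end{conjecture}

The conjecture first appeared in print in~\cite{james-2019}, and it is Conjecture~2.41 of~\cite{book-2021}. It has been verified for unicyclic graphs and for cycles with a chord~\cite{bujtas-rall}, for graphs of diameter $2$~\cite{bujtas-diam}, for line graphs and claw-free cubic graphs~\cite{bujtas-2022}, and recently for Sierpi\'nski graphs~\cite{dravec-2026}. Supporting computer experiments are reported in~\cite{bujtas-2022, bujtas-rall}. Bujt\'as, Ir\v si\v c, and Klav\v zar~\cite{bujtas-2022} conjectured the same bound for all graphs of minimum degree at least $2$, along with a weaker version that allows an additive constant. For that class, and hence for Hamiltonian graphs, Portier and Versteegen~\cite{portier-2023} proved that $\ggd(G)\le\frac{10}{17}n(G)+\frac1{17}$. They also sketched a proof of the bound $\left\lceil\frac{10}{17}n(G)\right\rceil$ for traceable graphs.

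In this paper we disprove Rall's conjecture and show that the coefficient $\frac12$ itself is too small.

\begin{theorem}
\label{thm:main}
There is a traceable graph of order $1290$ whose game domination number is at least $646$. Moreover, for every $n>1290$ there is a Hamiltonian graph $G$ of order $n$ and maximum degree $26$ such that
$$\ggd(G)\ge\left(\frac12+\frac1{1290}\right)n-646.$$
\end{theorem}

Thus no error term of order $o(n)$ can repair Conjecture~\ref{conj:Rall}. The two conjectures of~\cite{bujtas-2022} mentioned above also fail, already within the class of Hamiltonian graphs.

The paper is organized as follows. Section~\ref{sec:preliminaries} fixes the terminology and explains the idea of the proof. In Section~\ref{sec:ladders} we analyze the game on a $12$-vertex subdivided ladder, which is our main building block. In Section~\ref{sec:counterexamples} we construct the counterexamples and describe Staller's strategy on them. The last section contains a variant of bounded diameter and two open problems.

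\section{Preliminaries}
\label{sec:preliminaries}

We write $[k]=\{1,\dots,k\}$. A vertex $v$ of a graph $G$ \emph{dominates} its closed neighborhood $N[v]$, that is, itself and its neighbors. In the \emph{domination game} on $G$, Dominator and Staller take turns playing vertices, and in this paper Dominator always begins. A move is \emph{legal} if it dominates a vertex that no earlier move dominated. The game ends when all vertices are dominated. Dominator tries to minimize the number of moves and Staller tries to maximize it. The number of moves under optimal play is the \emph{game domination number} $\ggd(G)$.

A \emph{position} is the set $D$ of vertices played so far. A vertex is \emph{white} if it is not dominated by $D$. So a move $v$ is legal precisely when $N[v]$ contains a white vertex, and such a $v$ has necessarily not been played before.

We will count only some of the moves. Suppose that a family of pairwise disjoint closed neighborhoods in $G$ has been fixed, and call its members \emph{cells}. A cell is \emph{hit} if it contains a played vertex. A move is \emph{extra} if it lies in no cell, or in a cell that is already hit. The number of extra moves made up to the position $D$ is
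$$e(D)=|D|-(\mbox{the number of hit cells}).$$
A dominating set meets every closed neighborhood, which gives the following.

\begin{obs}
\label{obs:length}
If the game ends in the position $D$, then $|D|$ equals the number of cells plus $e(D)$.
\end{obs}

\subsection{On the proof method}
\label{sec:method}

Potential functions were brought to the domination game by Bujt\'as~\cite{bujtas-2015a}, and they have become the standard way to design strategies for Dominator. We use one on behalf of Staller. It adds to $e(D)$ an estimate of the number of extra moves still to come, and Staller keeps it from ending below its initial value. The estimate is a sum of half-integer weights. Fractional weights of a similar kind are assigned to partially dominated paths in~\cite{dorbec-2019}.

The rest of this subsection is informal and is not used in the proofs. A weight of $\frac12$ represents a chance for an extra move: Staller can take it in one turn, and Dominator can destroy it in one turn. Two chances are therefore worth one extra move. Almost all vertices of our graphs lie in a cyclic chain of ladders and short paths, called strands, in which cells and weights account for exactly half of the vertices. The five inner vertices of a strand form a $P_5$, the basic extremal graph for the bound $\frac35n(G)$. We exploit the familiar fact that its central vertex can be dominated from outside without shortening the game.

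To the chain we add spare vertices, which are adjacent to the centers of strands. Each spare vertex gives Staller one more chance, so these vertices also contribute half of their number. The gain comes from using some spare vertices twice. Dominator's first move in a group of strands cannot avoid conceding a further chance. Typically, Staller obtains an extra move that dominates nothing new except one spare vertex, and that vertex can still be played later. In this way five spare vertices are worth three moves. The ladders are needed to link the strands along one Hamiltonian path without any loss.

\section{Subdivided ladders}
\label{sec:ladders}

By a \emph{ladder} we mean the graph in Fig.~\ref{fig:ladder}. It consists of the paths $t_1t_2t_3t_4$ and $b_1b_2b_3b_4$ together with the paths $t_jm_jb_j$, $j\in[4]$. The set $N[m_j]=\{t_j,m_j,b_j\}$ is \emph{column} $j$, and $t_1$ and $t_4$ are the \emph{terminals}. The terminals are joined by the Hamiltonian path
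\begin{equation}
\label{eq:zigzag}
t_1\,m_1\,b_1\,b_2\,m_2\,t_2\,t_3\,m_3\,b_3\,b_4\,m_4\,t_4 .
\end{equation}

\begin{figure}[ht!]
\begin{center}
\begin{tikzpicture}[thick,scale=1,
  v/.style={circle,draw,fill=black!10,inner sep=0pt,minimum width=5pt}]
\foreach \j in {1,2,3,4}{
  \node[v,label=above:$t_{\j}$] (t\j) at (1.7*\j,2) {};
  \node[v,label=left:$m_{\j}$] (m\j) at (1.7*\j,1) {};
  \node[v,label=below:$b_{\j}$] (b\j) at (1.7*\j,0) {};
  \draw (t\j) -- (m\j) -- (b\j);
}
\draw (t1) -- (t2) -- (t3) -- (t4);
\draw (b1) -- (b2) -- (b3) -- (b4);
\node[v,fill=black] at (1.7,2) {};
\node[v,fill=black] at (6.8,2) {};
\end{tikzpicture}
\caption{A ladder. The terminals are black.}
\label{fig:ladder}
\end{center}
\end{figure}

Throughout this section, $L$ is an induced ladder in a graph $G$ such that only the terminals have neighbors outside $L$, and the four columns of $L$ are cells. A white vertex of $L$ is \emph{exposed} if its closed neighborhood meets a hit column of $L$. An exposed vertex can be dominated by a legal extra move in that column.

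Table~\ref{tab:types} lists nine types. In a given position, $L$ \emph{has} a type if the corresponding conditions hold, either as stated or after the reflection that exchanges the indices $j$ and $5-j$. Nothing is required of the vertices and columns that are not mentioned, so $L$ may have several types at once. The \emph{weight} $w(L)$ is the largest value of a type that $L$ has, and $w(L)=0$ if $L$ has none.

\begin{table}[ht!]
\begin{center}
\begin{tabular}{c|l|c|c}
Type & White vertices & Hit column & Value\\
\hline
5  & $t_1,t_2,t_3,t_4,b_1,b_2,b_3,b_4$ & & $5/2$\\
\hline
4  & $t_2,t_3,b_1,b_2,b_3,b_4$ & & $2$\\
\hline
3a & $t_3,t_4,b_3,b_4$ & & $3/2$\\
3b & $t_4,b_1,b_3$ & $2$ & $3/2$\\
3c & $t_1,t_3,b_4$ & $2$ & $3/2$\\
\hline
2a & $t_3,b_3,b_4$ & & $1$\\
2b & $b_1,b_3$ & $2$ & $1$\\
2c & $t_3,b_4$ & $2$ & $1$\\
\hline
1  & a terminal or an exposed vertex & & $1/2$
\end{tabular}
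\caption{The types of a ladder.}
\label{tab:types}
\end{center}
\end{table}

We first show that a move outside $L$ can destroy only the fractional part of its weight.

\begin{lemma}
\label{lem:outside}
If $w(L)=\omega$ before a move outside $L$, then $w(L)\ge\lfloor\omega\rfloor$ after it. If the move dominates no white terminal of $L$, then $w(L)$ does not change.
\end{lemma}

\proof The move hits no column of $L$, and within $L$ it can dominate only terminals. Types 4, 2a, 2b, and 2c do not involve terminals. Omitting the terminals from types 5, 3a, 3b, and 3c gives types 4, 2a, 2b, and 2c, respectively. For $\omega\le\frac12$ the inequality is trivial.
\qed

The next lemma supplies Staller's replies to moves inside $L$.

\begin{lemma}
\label{lem:inside}
For every legal move $v\in V(L)$, at least one of the following holds.
\begin{itemize}
\item[$(i)$] The move $v$ decreases $e+w(L)$ by at most $\frac12$.
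\item[$(ii)$] After $v$ there is a legal reply in $L$ such that the two moves together do not decrease $e+w(L)$.
\end{itemize}
\end{lemma}

\proof If $w(L)\le\frac12$, then $(i)$ holds. Otherwise, fix a type of $L$ whose value is $w(L)$. By symmetry we may assume that its conditions hold as stated in Table~\ref{tab:types}. If $v$ dominates none of the white vertices listed for this type, then the type persists and $(i)$ holds. So we assume that $v$ dominates a listed vertex.

\paragraph{Types 2a, 2b, 2c.} If $v$ is an extra move, then $(i)$ holds. Suppose that it is not. It suffices to find an exposed vertex after the move, since then $w(L)\ge\frac12$.

Consider type 2a. If $v\in\{t_2,b_2\}$, then one of $t_3$ and $b_3$ remains white, and it has a neighbor in column $2$. Otherwise $v$ lies in column $3$ or $4$. No vertex dominates all of $t_3$, $b_3$, and $b_4$, and the closed neighborhood of each of them meets both of these columns. Hence one of them is exposed.

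For types 2b and 2c, column $2$ is hit, so $v$ is not in column $2$. In type 2b, the only vertex that dominates both $b_1$ and $b_3$ is $b_2$. Thus one of them remains white, and it is exposed through $b_2$. In type 2c, the vertex $v$ lies in column $3$ or $4$. The sets $N[t_3]$ and $N[b_4]$ are disjoint, and each meets both of these columns. So one of $t_3$ and $b_4$ is exposed.

\paragraph{Types 3a, 3b, 3c.} Again $(i)$ holds if $v$ is an extra move, so suppose that it is not. For $(ii)$ it is enough to find a legal extra reply after which $L$ has type~1.

Consider type 3a. If $v\in\{t_2,b_2\}$, reply with the other vertex of this pair. The reply dominates whichever of $t_3$ and $b_3$ is still white, and it leaves the terminal $t_4$ white. Otherwise $v$ lies in a column $j\in\{3,4\}$. If $v\in\{t_j,b_j\}$, reply with $m_j$, and if $v=m_j$, reply with $b_j$. In each case $v$ dominates two of the four listed vertices, the reply dominates exactly one more, and the fourth is exposed through column $j$.

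Consider type 3b. If $v$ dominates neither $b_1$ nor $b_3$, then $L$ has type 2b afterwards and $(i)$ holds. Otherwise, as $v\ne b_2$, it dominates exactly one of them, and it does not dominate $t_4$. Then $b_2$ is a legal extra reply that leaves the terminal $t_4$ white.

Consider type 3c. If $v$ dominates neither $t_3$ nor $b_4$, then $L$ has type 2c afterwards and $(i)$ holds. Otherwise, as for type 2c, the vertex $v$ lies in column $3$ or $4$ and dominates exactly one of $t_3$ and $b_4$. The other one can be dominated by a reply in the column of $v$. Neither move dominates the terminal $t_1$.

\paragraph{Types 4 and 5.} These types are invariant under the reflection, so we may assume that $v$ lies in column $1$ or $2$. The reply is given by the following table.

\begin{center}
\begin{tabular}{l|cccccc}
Move $v$ & $t_1$ & $m_1$ & $b_1$ & $t_2$ & $m_2$ & $b_2$\\
\hline
Reply & $m_1$ & $b_1$ & $t_1$ & $m_2$ & $t_2$ & $m_2$\\
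A white vertex dominated by the reply & $b_1$ & $b_2$ & $t_2$ & $b_2$ & $t_3$ & $t_2$\\
Type obtained from type 4 & 2a & 2a & 2a & 2b & 2b & 2c\\
Type obtained from type 5 & 3a & 3a & 3a & 3b & 3b & 3c
\end{tabular}
\end{center}

\noindent
The reply is legal, and it is extra because it lies in the column of $v$. The two moves decrease $w(L)$ by at most $1$, so $(ii)$ holds.
\qed

Staller is not allowed to pass, so she also needs moves that she can make on her own initiative.

\begin{lemma}
\label{lem:initiative}
The following statements hold in every position.
\begin{itemize}
\item[$(a)$] If $w(L)$ is not an integer and no terminal of $L$ is white, then some legal move in $L$ increases $e+w(L)$ by at least $\frac12$.
\item[$(b)$] If $w(L)=1$, then some legal move in $L$ does not decrease $e+w(L)$.
\item[$(c)$] If $w(L)=2$, then no column of $L$ is hit, and some legal move in $L$ decreases $e+w(L)$ by at most $1$.
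\end{itemize}
\end{lemma}

\proof $(a)$ Types 5, 3a, 3b, and 3c require a white terminal. Hence $w(L)=\frac12$ and $L$ has an exposed vertex, which provides a legal extra move.

$(b)$ We may assume that the conditions of type 2a, 2b, or 2c hold as stated. If column $2$ is hit, then $t_3$ or $b_3$ is exposed, and there is a legal extra move. Otherwise the type is 2a and $m_2$ is white. Playing $m_2$ preserves this type.

$(c)$ Here $L$ has type 4. Every vertex of $L$ dominates one of the six listed white vertices, so no vertex of $L$ has been played. After the legal move $m_1$, the ladder has type 2a.
\qed

\section{The counterexamples}
\label{sec:counterexamples}

We now assemble ladders into traceable and Hamiltonian graphs, define the potential function, and prove Theorem~\ref{thm:main}.

\subsection{The construction}

A \emph{strand} is a path $p\,q\,r\,u\,r'q'p'$ on seven vertices. We call $p$ its \emph{left port}, $p'$ its \emph{right port}, and $u$ its \emph{center}. For integers $k\ge1$ and $\ell\ge0$, the graph $G_{k,\ell}$ is built in four steps, see Fig.~\ref{fig:period}.

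\begin{enumerate}
\item For each $i\in[20k]$, take two ladders $L_i$ and $L_i'$, a vertex $h_i$ called a \emph{hub}, and a strand $S_i=p_iq_ir_iu_ir_i'q_i'p_i'$. Join $h_i$ to the four terminals of $L_i$ and $L_i'$. Join $p_i$ to the terminal $t_4$ of $L_i'$, and join $p_i'$ to the terminal $t_1$ of $L_{i+1}$, where $L_{20k+1}=L_1$.

\item Add a path $c_1c_2\dots c_{5k}$ of \emph{spare vertices}, and join $c_1$ to $h_1$. For each $j\in[5k]$, join $c_j$ to the four centers $u_{4j-3},\dots,u_{4j}$.

\item For each $a\in[k]$, let the \emph{unit} $U_a$ consist of the five spare vertices $c_{5a-4},\dots,c_{5a}$ and the vertices of the twenty strands $S_{20a-19},\dots,S_{20a}$. Join $c_{5a-3}$ to all left ports in $U_a$, and join $c_{5a-1}$ to all right ports in $U_a$.

\item If $\ell\ge1$, add a path $x_1\dots x_\ell$, called the \emph{tail}. Join $x_1$ to $c_{5k}$, and join $x_\ell$ to the terminal $t_1$ of $L_1'$.
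\end{enumerate}

\begin{figure}[ht!]
\begin{center}
\begin{tikzpicture}[thick,scale=0.74,
  v/.style={circle,draw,fill=black!10,inner sep=0pt,minimum width=4.5pt}]
\foreach \j in {0,1,2,3,5,6,7,8}{
  \node[v] (t\j) at (\j,2) {};
  \node[v] (m\j) at (\j,1) {};
  \node[v] (b\j) at (\j,0) {};
  \draw (t\j) -- (m\j) -- (b\j);
}
\draw (t0) -- (t1) -- (t2) -- (t3);
\draw (b0) -- (b1) -- (b2) -- (b3);
\draw (t5) -- (t6) -- (t7) -- (t8);
\draw (b5) -- (b6) -- (b7) -- (b8);
\node[v,label=above:$h_i$] (h) at (4,3.7) {};
\foreach \j in {0,3,5,8}{
  \draw (h) -- (t\j);
  \node[v,fill=black] at (\j,2) {};
}
\node at (1.5,-0.7) {$L_i$};
\node at (6.5,-0.7) {$L_i'$};
\node[v,label=above:$p_i$] (p) at (9.5,2) {};
\node[v,label=above:$q_i$] (q) at (10.5,2) {};
\node[v,label=above:$r_i$] (r) at (11.5,2) {};
\node[v,label=above:$u_i$] (u) at (12.5,2) {};
\node[v,label=above:$r_i'$] (rr) at (13.5,2) {};
\node[v,label=above:$q_i'$] (qq) at (14.5,2) {};
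\node[v,label=above:$p_i'$] (pp) at (15.5,2) {};
\draw (t8) -- (p) -- (q) -- (r) -- (u) -- (rr) -- (qq) -- (pp);
\node[v,label=below:$c_{5a-3}$] (cl) at (9.5,0) {};
\node[v,label=below:$c_{\lceil i/4\rceil}$] (cm) at (12.5,0) {};
\node[v,label=below:$c_{5a-1}$] (cr) at (15.5,0) {};
\draw (p) -- (cl);
\draw (u) -- (cm);
\draw (pp) -- (cr);
\draw[dashed] (-0.9,2) -- (t0);
\draw[dashed] (pp) -- (16.4,2);
\end{tikzpicture}
\caption{One period of $G_{k,\ell}$, where $S_i$ lies in the unit $U_a$. The dashed edges lead to the neighboring periods. The vertex $c_{\lceil i/4\rceil}$ may coincide with $c_{5a-3}$ or $c_{5a-1}$. Further edges at spare vertices are not drawn.}
\label{fig:period}
\end{center}
\end{figure}

\begin{obs}
\label{obs:structure}
The graph $G_{k,\ell}$ has order $645k+\ell$ and maximum degree $26$. It is traceable, and it is Hamiltonian if $\ell\ge1$.
\end{obs}

\proof The order is $20k(12+12+1+7)+5k+\ell$. The vertices $c_{5a-3}$ and $c_{5a-1}$ have degree $26$, and all other degrees are at most $6$. Traversing every ladder as in~\eqref{eq:zigzag}, we obtain the Hamiltonian path
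$$L_1',\,S_1,\,L_2,\,h_2,\,L_2',\,S_2,\,\dots,\,S_{20k},\,L_1,\,h_1,\,c_1,\dots,c_{5k},\,x_1,\dots,x_\ell .$$
If $\ell\ge1$, then its ends are adjacent.
\qed

\subsection{The potential function}

The cells of $G_{k,\ell}$ are the columns of all ladders, together with the sets $N[q_i]=\{p_i,q_i,r_i\}$ and $N[q_i']=\{p_i',q_i',r_i'\}$ for $i\in[20k]$. There are $200k$ cells. Hubs, centers, spare vertices, and tail vertices lie in no cell, so playing one of them is always an extra move.

Fix a position $D$. The weight $w(S_i)$ of a strand is half the number of white vertices in $\{r_i,r_i'\}$. We set
$$g(D)=e(D)+\sum_{i=1}^{20k}\bigl(w(L_i)+w(L_i')+w(S_i)\bigr).$$
A unit $U$ is called
\begin{itemize}
\item \emph{fresh} if $D\cap U=\emptyset$;
\item \emph{primed} if $D\cap U=\{p_i,q_i\}$ or $D\cap U=\{p_i',q_i'\}$ for some $i$;
\item \emph{active} in all other cases.
\end{itemize}
The \emph{bonus} $\beta(U)$ of a fresh or primed unit is $3$. The bonus of an active unit is half the number of its unplayed spare vertices. Our potential function is
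$$f(D)=g(D)+\sum_{a=1}^{k}\beta(U_a).$$
Its values are multiples of $\frac12$, and at the start of the game
\begin{equation}
\label{eq:start}
f(\emptyset)=20k\left(\frac52+\frac52+1\right)+3k=123k.
\end{equation}

A position is \emph{safe} if every unplayed spare vertex is adjacent to at least two white centers. The following facts will be used without further mention. Every center is adjacent to exactly one spare vertex, and all its neighbors lie in its own unit. Consequently, a move outside a unit $U$ changes neither $\beta(U)$ nor the safety condition for the spare vertices of $U$. A vertex of a strand dominates at most one center. In a fresh or primed unit, all centers are white. Finally, playing a spare vertex in a safe position leads to a safe position.

\subsection{Staller's strategy}

\begin{theorem}
\label{thm:lower}
If $k\ge2$ is even and $\ell\ge0$, then $\ggd(G_{k,\ell})\ge323k$.
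\end{theorem}

\proof We show that Staller can return, after each move of Dominator, to a safe position of potential at least $123k$. The proof consists of four claims. The first two describe how $g$ changes, the third deals with Dominator's moves, and the fourth with the turns in which Staller has no prescribed reply.

\begin{claim}
\label{cl:g}
Let $v$ be a legal move.
\begin{itemize}
\item[$(a)$] If $v$ lies in a ladder $L$, then $f$ changes by the same amount as $e+w(L)$.
\item[$(b)$] If $v$ is a spare vertex, then $g$ increases by $1$.
\item[$(c)$] If $v$ is a hub, a center, or a tail vertex, then $g$ does not decrease.
\item[$(d)$] If $v$ lies in a strand, then $g$ decreases by at most $\frac12$.
\end{itemize}
\end{claim}

\proof Outside $L$, a vertex of $L$ can dominate only a hub, a port, or $x_\ell$. This proves $(a)$. A spare vertex is an extra move that dominates no vertex of a ladder and none of the vertices $r_i,r_i'$, which proves $(b)$.

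The moves in $(c)$ are extra as well. By Lemma~\ref{lem:outside}, a hub lowers the weights of at most two ladders and a tail vertex that of at most one, in each case by at most $\frac12$. A center lowers the weight of its strand by at most $1$. No other weight changes, so $(c)$ follows.

For $(d)$ it remains to consider the non-central vertices of a strand $S_i$. A port dominates one terminal, but neither $r_i$ nor $r_i'$. Each of $q_i,r_i,r_i',q_i'$ dominates exactly one of $r_i$ and $r_i'$, and no vertex of a ladder.
\smallqed
\medskip

The next claim is the reason for the edges between ports and spare vertices.

\begin{claim}
\label{cl:free}
Let $S_i$ be a strand of the unit $U_a$, and suppose that no spare vertex, no center, and no left port of $U_a$ has been played. If $r_i$ has been played and $q_i$ has not, then one of $p_i$ and $q_i$ is a legal move that increases $g$ by $1$. The same holds with right ports and $p_i',q_i',r_i'$ in place of left ports and $p_i,q_i,r_i$.
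\end{claim}

\proof The cell $\{p_i,q_i,r_i\}$ is hit, and $q_i$ and $r_i$ are dominated. If $p_i$ is white, then $q_i$ is a legal extra move, and $p_i$ is the only white vertex that it dominates.

Suppose that $p_i$ is not white. The set $N[p_i]$ consists of $p_i$, $q_i$, $c_{5a-3}$, and a terminal. The first three are unplayed, so the terminal has been played, and in particular it is not white. The set $N[c_{5a-3}]$ consists of spare vertices, centers, and left ports of $U_a$. Hence $c_{5a-3}$ is white. It follows that $p_i$ is a legal extra move, and $c_{5a-3}$ is the only white vertex that it dominates.

In both cases $e$ increases by $1$ and no weight changes. For right ports the argument is the same, with $c_{5a-1}$ in place of $c_{5a-3}$.
\smallqed

\begin{claim}
\label{cl:Dom}
Suppose that Dominator plays $v$ in a safe position $D$. Then at least one of the following holds.
\begin{itemize}
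\item[$(A)$] The position $D\cup\{v\}$ is safe and $f(D\cup\{v\})\ge f(D)-\frac12$.
\item[$(B)$] Staller has a legal reply $y$ such that $D\cup\{v,y\}$ is safe and $f(D\cup\{v,y\})\ge f(D)$.
\end{itemize}
\end{claim}

\proof We distinguish five cases. The words fresh, primed, and active in the headings refer to the position $D$.

\paragraph{(D1)} The vertex $v$ lies in no unit.\\
Moves outside the units preserve safety and all bonuses. If $v$ lies in a ladder, then Lemma~\ref{lem:inside} and Claim~\ref{cl:g}$(a)$ give $(A)$ or $(B)$. If $v$ is a hub or a tail vertex, then Claim~\ref{cl:g}$(c)$ gives $(A)$.

\paragraph{(D2)} The vertex $v$ is a spare vertex.\\
The new position is safe and $g$ increases by $1$. The bonus of the unit of $v$ either drops from $3$ to $2$ or drops by $\frac12$. Hence $(A)$ holds.

\paragraph{(D3)} The vertex $v$ lies in a strand of an active unit.\\
No bonus decreases, so by Claim~\ref{cl:g}$(d)$ the move decreases $f$ by at most $\frac12$. If the new position is safe, then $(A)$ holds. Otherwise $v$ has dominated a center, and the unit is still active. Exactly one unplayed spare vertex $c$ violates the safety condition, and it is still adjacent to one white center. Staller plays $c$. This restores safety, increases $g$ by $1$, and decreases the bonus by $\frac12$. Thus $(B)$ holds.

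\paragraph{(D4)} The vertex $v$ lies in a strand $S_i$ of a fresh unit $U$.\\
The two halves of a strand are treated in the same way, so let $v\in\{p_i,q_i,r_i,u_i\}$. In each of the following subcases at most one center of $U$ gets dominated, so the resulting position is safe.
\begin{itemize}
\item If $v=u_i$, then $g$ does not decrease and $\beta(U)$ drops from $3$ to $\frac52$. Hence $(A)$ holds.
\item If $v=p_i$, then $g$ decreases by at most $\frac12$. Staller replies with $q_i$, an extra move which is legal because $r_i$ is white. The reply increases $g$ by $1-\frac12$. Now $U$ is primed and its bonus is $3$, so $(B)$ holds.
\item If $v=q_i$, then $g$ decreases by $\frac12$. Staller replies with $r_i$. This is an extra move, and $u_i$ is the only white vertex that it dominates, so it increases $g$ by $1$. As $\beta(U)$ is now $\frac52$, statement $(B)$ holds.
\item If $v=r_i$, then $g$ decreases by $\frac12$. By Claim~\ref{cl:free}, Staller has a reply in $\{p_i,q_i\}$ that increases $g$ by $1$. Again $\beta(U)$ is now $\frac52$, and $(B)$ holds.
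\end{itemize}

\paragraph{(D5)} The vertex $v$ lies in a strand of a primed unit $U$.\\
By the same symmetry, let $D\cap U=\{p_i,q_i\}$. In each of the following subcases $\beta(U)$ drops from $3$ to $\frac52$. Moreover, at most two centers of $U$ get dominated. Since every spare vertex is adjacent to four centers, the resulting position is safe.
\begin{itemize}
\item If $v\in\{r_i,u_i\}$, then $v$ is an extra move that lowers no weight other than $w(S_i)=\frac12$. So $g$ does not decrease, and $(A)$ holds.
\item If $v=r_i'$, then $g$ decreases by $\frac12$. No spare vertex, center, or right port of $U$ has been played, and neither has $q_i'$. By Claim~\ref{cl:free}, Staller has a reply in $\{p_i',q_i'\}$ that increases $g$ by $1$. Hence $(B)$ holds.
\item In the remaining subcase, $v$ does not dominate $u_i$, and $g$ decreases by at most $\frac12$. Staller replies with the extra move $r_i$. The only white vertex that it dominates is $u_i$, so it increases $g$ by $1$, and $(B)$ holds. \smallqed
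\end{itemize}

\begin{claim}
\label{cl:St}
Let $D$ be a safe position such that $|D|$ is odd and the game is not over. Then Staller has a legal move to a safe position $D'$ such that either $f(D')\ge\lceil f(D)\rceil$, or $f(D)$ is an odd integer and $f(D')\ge f(D)-1$.
\end{claim}

\proof Staller follows the first of the rules below that applies. Under (S1)--(S3) she increases $f$ by at least $\frac12$, which suffices.

\paragraph{(S1)} Some unit is primed, or some active unit has an unplayed spare vertex.\\
If a unit $U$ is primed, say $D\cap U=\{p_i,q_i\}$, she plays $r_i$, which dominates no white vertex other than $u_i$. Otherwise she plays an unplayed spare vertex of an active unit, which is legal since $D$ is safe. Either move preserves safety, increases $g$ by $1$, and decreases one bonus by $\frac12$.
\medskip

From now on, every unit is either fresh or \emph{spent}, the latter meaning that all its spare vertices have been played. In particular, all bonuses are integers. A move in a spent unit, like a move outside the units, preserves safety and all bonuses.

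\paragraph{(S2)} Some strand $S_i$ has weight $\frac12$.\\
The strands of a fresh unit have weight $1$, so $S_i$ lies in a spent unit. The center $u_i$ is a legal extra move, and it increases $f$ by $\frac12$.

\paragraph{(S3)} For some $i$, exactly one of $w(L_i)$ and $w(L_i')$ is not an integer.\\
If the ladder of non-integer weight has no white terminal, Staller uses Lemma~\ref{lem:initiative}$(a)$. Otherwise $h_i$ is a legal extra move. By Lemma~\ref{lem:outside}, it decreases $w(L_i)+w(L_i')$ by at most $\frac12$.
\medskip

If none of (S1)--(S3) applies, then $f(D)$ is an integer. It is then enough to find a move to a safe position that does not decrease $f$.

\paragraph{(S4)} Some unit is fresh.\\
Staller plays one of its spare vertices. This is legal and preserves safety. It increases $g$ by $1$ and lowers the bonus from $3$ to $2$.
\medskip

From now on all units are spent, so every move leads to a safe position.

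\paragraph{(S5)} Some strand has weight $1$, or some ladder has weight outside $\{0,2\}$.\\
If a strand has weight $1$, Staller plays its center and we apply Claim~\ref{cl:g}$(c)$. If a ladder has weight $1$, she uses Lemma~\ref{lem:initiative}$(b)$. If a ladder has non-integer weight and no white terminal, she uses Lemma~\ref{lem:initiative}$(a)$. If it has non-integer weight and a white terminal, she plays the adjacent hub and we apply Claim~\ref{cl:g}$(c)$ again.

\paragraph{(S6)} Every strand has weight $0$, and every ladder has weight $0$ or $2$.\\
By Lemma~\ref{lem:outside}, a move outside the ladders of weight $2$ decreases no weight. If such a move is legal, Staller makes it.

Otherwise every white vertex lies in a ladder of weight $2$. Let $s$ be the number of these ladders, and note that $s\ge1$ as the game is not over. All cells outside these ladders are hit, and by Lemma~\ref{lem:initiative}$(c)$ no cell inside them is hit. Therefore
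$$f(D)=e(D)+2s=|D|-(200k-4s)+2s,$$
which is an odd integer. By Lemma~\ref{lem:initiative}$(c)$, Staller has a legal move that decreases $f$ by at most $1$.
\smallqed
\medskip

We can now finish the proof of Theorem~\ref{thm:lower}. Put $T=123k$, an even integer. Call a position \emph{good} if it is safe and its potential is at least $T$. By~\eqref{eq:start}, the initial position is good.

Suppose that Dominator moves in a good position. If statement $(B)$ of Claim~\ref{cl:Dom} holds, then Staller's reply gives a good position. Otherwise $(A)$ holds, so the position $D$ after his move is safe and $\lceil f(D)\rceil\ge T$. If the game is not over, Staller moves according to Claim~\ref{cl:St}. This also gives a good position, because if $f(D)$ is an odd integer, then $f(D)\ge T+1$.

Hence, whoever makes the last move, the final position $D$ is safe and satisfies $\lceil f(D)\rceil\ge T$. There are no white vertices in this position, so all ladders and strands have weight $0$. By safety, all spare vertices have been played, so all bonuses are $0$ too. Thus $f(D)$ equals the integer $e(D)$, and $e(D)\ge T$. By Observation~\ref{obs:length}, the game has lasted at least $200k+123k=323k$ moves.
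\qed

\noindent{\bf Proof of Theorem~\ref{thm:main}.\ }
By Observation~\ref{obs:structure} and Theorem~\ref{thm:lower}, the graph $G_{2,0}$ is traceable, has order $1290$, and satisfies $\ggd(G_{2,0})\ge646$.

Given $n>1290$, write $n=645k+\ell$, where $k\ge2$ is even and $1\le\ell\le1290$. Then $G_{k,\ell}$ is a Hamiltonian graph of order $n$ and maximum degree $26$, and
$$\ggd(G_{k,\ell})\ge323k=\frac{323}{645}(n-\ell)\ge\left(\frac12+\frac1{1290}\right)n-646.$$
\qed

\section{Concluding remarks}

The bound of Conjecture~\ref{conj:Rall} holds for all graphs of diameter $2$~\cite{bujtas-diam}, but it does not extend to traceable graphs of bounded diameter. Indeed, the proof of Theorem~\ref{thm:lower} never uses that a hub is white, so it remains valid if edges are added between hubs. Every vertex of $G_{k,0}$ is within distance $5$ of a hub. Making the hubs pairwise adjacent therefore gives the following.

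\begin{corollary}
There are arbitrarily large traceable graphs $G$ of diameter at most $11$ with $\ggd(G)\ge\frac{323}{645}n(G)$.
\end{corollary}

Let $\mu(n)$ be the largest game domination number of a Hamiltonian graph of order $n$, and let $\rho=\limsup_{n\to\infty}\mu(n)/n$. Theorem~\ref{thm:main} and the upper bound of~\cite{portier-2023} yield
$$\frac12<\frac{323}{645}\le\rho\le\frac{10}{17}.$$
Our construction was chosen to keep the proof short. We do not expect the constant $\frac{323}{645}$ or the order $1290$ to be optimal.

\begin{problem}
Determine $\rho$, and find the smallest order of a counterexample to Conjecture~\ref{conj:Rall}.
\end{problem}

Vertices of degree $2$ are essential in our argument, since their closed neighborhoods are the cells. On the other hand, graphs of minimum degree at least $5$ satisfy $\ggd(G)<\frac12n(G)$ by~\cite{bujtas-2015b}. This leaves the following part of the conjecture of Bujt\'as, Ir\v si\v c, and Klav\v zar.

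\begin{problem}
Does every graph $G$ of minimum degree at least $3$ satisfy $\ggd(G)\le\left\lceil\frac12n(G)\right\rceil$? Is this true at least when $G$ is Hamiltonian?
\end{problem}

\end{document}
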